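\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}

\title{Soft Theorems for All-Loop Integrands: Yang-Mills and Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We construct loop integrands that obey the tree-level soft theorems before integration, at every loop order and without supersymmetry. For planar pure Yang-Mills theory, and for planar SYM with any $\NN$, we give a rational integrand in ordinary dual coordinates whose integral is the dimensionally regulated amplitude. It is gauge invariant point by point, factorizes on its poles in the external invariants, and satisfies the leading and sub-leading soft gluon theorem in every leg. For Einstein gravity and non-planar Yang-Mills theory we give integrands in proper-time space that satisfy the soft theorems through sub-sub-leading and sub-leading order respectively. The construction adds to the background-field effective action a gauge-invariant term that integrates to zero and removes the on-shell vertices with at most three legs. The planar integrands so obtained contain raised propagators. We show that some departure from the standard form is unavoidable: a one-loop pure Yang-Mills integrand with simple poles and the correct unitarity cuts violates even the leading soft theorem.}

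\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}

When a gluon or a graviton becomes soft, a tree amplitude reduces to universal operators acting on the amplitude without that leg. This holds for two orders of the soft expansion in Yang-Mills theory and for three in gravity~\cite{Low,Weinberg,CS,Casali}. In four dimensions all of these relations except the leading graviton theorem are corrected by loops~\cite{BDN,HHW}. Cachazo and Yuan proposed that the corrections disappear if the soft expansion is performed before the loop integration~\cite{CY}. The strongest version of this idea is that the integrand itself obeys the tree-level theorem.

Bianchi, He, Huang and Wen~\cite{BHHW} proved this for the four-dimensional integrand of planar $\NN=4$ super Yang-Mills theory (SYM), using the loop recursion of~\cite{ABCCT}. For SYM with $\NN<4$ they gave one-loop evidence and conjectured the general statement. For pure Yang-Mills theory and gravity they had no such integrand, and left its existence as an open problem.

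Soft limits have since become a tool for determining $\NN=4$ integrands~\cite{CH}, and the leading soft theorem has been argued to hold for the infrared-finite part of the integrated $\NN=4$ amplitude~\cite{AS}. Without supersymmetry the difficulty lies in tadpoles and external bubbles: they are singular if kept, and gauge invariance of the integrand is lost if they are dropped. Surface kinematics avoids this by enlarging the space of invariants~\cite{Surface}. In that setting Backus and Figueiredo derived the leading soft theorem at one loop, with corrections proportional to a tadpole variable~\cite{BF}. To our knowledge this is the best result so far for a pure Yang-Mills integrand. The all-order results that exist concern integrated quantities. These are the hard contributions in effective field theory~\cite{LNS,BHS}, and graviton amplitudes in five or more dimensions~\cite{Sen,LS,DMM}.

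In this paper we solve the existence problem of~\cite{BHHW} at all loop orders, for both gauge theory and gravity. In section~\ref{sec:planar} we construct a planar integrand in ordinary momenta which is exactly gauge invariant and obeys the leading and sub-leading soft theorem with no correction terms. In section~\ref{sec:nogo} we show that in pure Yang-Mills theory this cannot be done while keeping both simple poles and pointwise unitarity cuts. In section~\ref{sec:gravity} we treat gravity and non-planar Yang-Mills theory, where the integration variables are proper times.

Our starting point is that of Sen and Laddha~\cite{Sen,LS}: a loop amplitude is a tree amplitude of a gauge-invariant effective action, and corrections to soft theorems come only from its two- and three-point vertices (see also~\cite{EJN}). We apply this before integration. The new step is an explicit gauge-covariant operation that removes those vertices from the integrand and leaves the integral unchanged. Terms that integrate to zero were used earlier to make Ward identities local in two-loop infrared subtraction~\cite{AHSYZ}.

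The result has two limitations. First, our planar integrand is intrinsically $D$-dimensional: it has raised propagators, and its coefficients have poles at $D=4$. It is therefore not the CSW integrand for which the $\NN<4$ conjecture of~\cite{BHHW} was phrased, and we do not settle that version of the conjecture. Second, the soft expansion is not uniform in the integration variables, so the known corrections to integrated amplitudes remain.

\subsection{Review}\label{sec:review}

Let the soft leg have momentum $k_s=\delta q$ and polarization $\ve_s$, with $q^2=q\cdot\ve_s=\ve_s^2=0$. The hard kinematics is on shell, depends smoothly on $\delta$, and has a generic limit as $\delta\to0$. We define
\be
F^{\mu\nu}=k_s^\mu\ve_s^\nu-\ve_s^\mu k_s^\nu\,,\qquad u_i=\ve_s\cdot k_i\,,\qquad v_i=k_s\cdot k_i\,,
\ee
and denote by
\be
\cJ_i=(Fk_i)\cdot\frac{\partial}{\partial k_i}+(F\ve_i)\cdot\frac{\partial}{\partial \ve_i}
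\ee
the Lorentz generator $F$ acting on leg $i$. Couplings and overall constants are suppressed throughout. For a gluon inserted between legs $n$ and $1$, the tree-level theorem is
\be\label{tree}
A_{n+1}=\big(S^{(0)}+S^{(1)}\big)A_n+\cO(\delta)\,,\qquad
S^{(0)}=\frac{u_1}{v_1}-\frac{u_n}{v_n}\,,\qquad
S^{(1)}=\frac{\cJ_1}{v_1}-\frac{\cJ_n}{v_n}\,.
\ee

The sub-leading term can be absorbed into the kinematics. Since $F^2=0$, the matrices
\be\label{Lambda}
\Lambda_1=1+\frac{F}{S^{(0)}v_1}\,,\qquad \Lambda_n=1-\frac{F}{S^{(0)}v_n}
\ee
are exact Lorentz transformations. Write $1^*$ for the leg $(\Lambda_1k_1,\Lambda_1\ve_1)$, and similarly $n^*$. From $Fk_i=u_ik_s-v_i\ve_s$ one finds $k_1^*+k_n^*=k_1+k_n+k_s$. The starred legs thus give an on-shell, momentum-conserving $n$-point configuration, and eq.~(\ref{tree}) becomes
\be\label{treestar}
A_{n+1}=S^{(0)}A_n(1^*,2,\ldots,n{-}1,n^*)+\cO(\delta)\,.
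\ee
For a positive-helicity gluon in four dimensions, the starred configuration is obtained by deleting the momentum twistor of the soft leg. Eq.~(\ref{treestar}) is then the form of the theorem used in~\cite{BHHW}.

\section{The soft gluon theorem for planar integrands at all loops}\label{sec:planar}

We consider a vector-like $U(N)$ gauge theory with massless adjoint fields and classically scale-invariant couplings, in the planar limit. The external states are four-dimensional gluons and the loop momenta are $D$-dimensional. We assume that no integrated one-particle-irreducible (1PI) vertex has exactly one leg other than a four-dimensional gluon. In pure Yang-Mills theory and in SYM this follows from transverse rotations, fermion parity and R-symmetry.

We use dual coordinates, with $k_i=x_{i+1}-x_i$ and $X_{ij}=(x_i-x_j)^2$, and label the loops by points $y_1,\ldots,y_L$. Our main result is the following.

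\medskip
\noindent\emph{For every $n\geq4$ and every $L$ there is an integrand $I_n^{(L)}$ with these properties.}
\begin{enumerate}
\item \emph{It is rational, cyclic, and symmetric in the $y_a$. Its kinematic denominators are powers of $X_{ij}$, $(y_a-x_i)^2$ and $(y_a-y_b)^2$.}
\item \emph{The bare $L$-loop amplitude is $\frac1{L!}\int\prod_a d^Dy_a\,I_n^{(L)}$, exactly in $D$.}
\item \emph{It vanishes under $\ve_i\to k_i$, for each $i$ and at fixed $y_a$.}
\item \emph{Its poles in the $X_{ij}$ are simple. The residues are products of lower-point integrands, summed over physical polarizations and over distributions of the loops. At three points only the tree amplitude occurs.}
\item \emph{For either helicity of the soft gluon, and at fixed generic $y_a$,}
\be\label{main}
I_{n+1}^{(L)}(1,\ldots,n,s)=S^{(0)}\,I_n^{(L)}(1^*,2,\ldots,n{-}1,n^*)+\cO(\delta)\,.
\ee
\emph{The points $x_2,\ldots,x_n$ and $y_a$ are the same on the two sides.}
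\end{enumerate}

By cyclicity, eq.~(\ref{main}) holds for every leg of one and the same function.

The proof uses two standard inputs. The first is the background-field theorem~\cite{AGS}. It states that the S-matrix is the sum of trees whose vertices are the 1PI vertices of the background-field effective action, joined by propagators in a gauge that may be chosen independently of the one used inside the loops. The second is the set of rules of dimensional regularization~\cite{Collins}: integrals are linear and invariant under translations, rotations and rescalings of the integration variables, total derivatives integrate to zero, and arbitrarily many orthonormal transverse directions are available. In particular, tadpoles and self-energies of external legs vanish after integration.

Only four-dimensional gluons propagate in the trees. Any other lines would form a forest, and a leaf of this forest would be a vertex excluded by our assumption.

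\subsection{Background-field vertices as matrix functions}\label{sec:matrix}

Planar Feynman rules can be written as in reduced matrix models~\cite{EK,GK}. Let
\be
\Pi^\mu=\operatorname{diag}(x_1^\mu,x_2^\mu,\ldots)+A^\mu
\ee
be matrices of any finite size. The entry $A_{ij}$ is a gluon of momentum $x_j-x_i$ that separates regions $i$ and $j$. The trace of a product of $\Pi$'s and resolvents defines cyclic, multilinear vertices $V_m$ by expansion in $A$:
\be\label{vertices}
\tr f(\Pi)=\text{const}+\sum_{m\geq1}\frac1m\sum_{i_1,\ldots,i_m}V_m(x_{i_1},\ldots,x_{i_m};A_{i_1i_2},\ldots,A_{i_mi_1})\,.
\ee
The function $-\frac14\tr[\Pi_\mu,\Pi_\nu][\Pi^\mu,\Pi^\nu]$ gives the color-ordered Yang-Mills vertices, with $V_2=k^2\,\ve_1\cdot\ve_2-(k\cdot\ve_1)(k\cdot\ve_2)$.

Now take a planar 1PI graph in background Feynman gauge. The background field lives on the outer face, so it is $\Pi$ there and the number $y_a$ on the inner face $a$. No edge has the outer face on both sides, since such an edge would make the graph reducible. A gluon between the outer face and face $a$ has propagator $H_a^{-1}$, where
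\be
H_a^{\mu\nu}=(\Pi-y_a)^2\,\eta^{\mu\nu}+2[\Pi^\mu,\Pi^\nu]\,.
\ee
For ghosts and scalars the spin term is absent. For fermions $H_a$ is the square of the Dirac operator $\gamma\cdot(\Pi-y_a)$, and the propagator is this operator times $H_a^{-1}$. An edge between two inner faces has the usual propagator, and a covariant derivative at a vertex gives $\Pi-y_a$ or $y_a-y_b$.

Multiplying these factors in order around the outer face, we can write the $L$-loop effective action for $L\geq2$ as
\be\label{Gamma}
\Gamma^{(L)}=\frac1{L!}\int\prod_{a=1}^L d^Dy_a\;\tr f^{(L)}(\Pi;y_1,\ldots,y_L)\,.
\ee
Here $f^{(L)}$ is a finite sum of such products, summed over the labelings of the inner faces. We choose once and for all where each product starts.

At one loop the action is a combination of terms $\int d^Dy\,\tr\log H$. Let $e_0$ be a transverse unit vector along which $\Pi$ has no component. Then $H$ depends on $y\cdot e_0$ only through an additive term $(y\cdot e_0)^2$, and integration by parts gives
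\be
\int d^Dy\,\tr\log H=-2\int d^Dy\,(y\cdot e_0)^2\tr H^{-1}\,.
\ee
We use the right-hand side to define $f^{(1)}$, so that eq.~(\ref{Gamma}) holds for $L=1$ as well.

The function $f=f^{(L)}$ is defined for $\Pi$ with components in any directions orthogonal to $e_0$. It is invariant under simultaneous Lorentz transformations of $\Pi$ and $y$ in those directions, and it satisfies
\be\label{props}
f(g\Pi g^{-1};y)=gf g^{-1}\,,\qquad f(\Pi+c;y+c)=f\,,\qquad f(\lambda\Pi;\lambda y)=\lambda^{4-4L}f\,,
\ee
where $c$ is a constant vector orthogonal to $e_0$. The last relation is classical scale invariance. It follows that an integrated vertex depends only on the scalar products of the vectors $x_i$ and $\ve_i$, and is homogeneous in these products of degree
\be\label{omega}
\omega=2+\tfrac12L(D-4)\,.
\ee

\subsection{Removing the low-point vertices}\label{sec:hat}

The vertices of $\tr f$ are gauge covariant at fixed $y$, but they include tadpoles, external bubbles and on-shell three-point corrections. We remove these by using the fact that $\omega$ is not an integer. A homogeneous function of degree $\omega$ is proportional to a sum of terms with $p$ explicit scalar products multiplying $p$ derivatives. The derivatives can be represented on the integrand by displacements in transverse directions, much as in dimension-shifting identities~\cite{Tarasov}. What we need is a version of this that preserves the matrix structure.

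Fix an integer $p\geq5$ and orthonormal transverse vectors $e_1,\ldots,e_p$, orthogonal to $e_0$. From now on $\Pi$ is four-dimensional. For matrices $\Phi_1,\ldots,\Phi_{2p}$, define the multilinear expression
\be
f^{[p]}(\Phi_1,\ldots,\Phi_{2p})=\frac{\partial^{2p}}{\partial t_1\cdots\partial t_{2p}}\,
f\Big(\Pi+\sum_{j=1}^p e_j\,(t_{2j-1}\Phi_{2j-1}+t_{2j}\Phi_{2j});\,y\Big)\bigg|_{t=0}\,.
\ee
Next set
\be\label{B}
B(\Phi_1,\ldots,\Phi_{2p})=\sum_{U\subset\{1,\ldots,2p\}}(-1)^{|U|}\;f^{[p]}\Big|_{\Phi_r\to1\text{ for }r\in U}\;\prod_{r\in U}\Phi_r\,,
\ee
with the product taken in increasing order of $r$. Our replacement for $f$ is
\be\label{hat}
\hat f=\frac{\eta^{\mu_1\mu_2}\cdots\eta^{\mu_{2p-1}\mu_{2p}}}{2^p\,\omega(\omega-1)\cdots(\omega-p+1)}\;B(\Pi_{\mu_1},\ldots,\Pi_{\mu_{2p}})\,.
\ee
It is again a finite sum of products of $\Pi$'s and resolvents, so $\tr\hat f$ is invariant under conjugation. Its vertices $W_m$ have only the denominators $(y_a-x_i)^2$ and $(y_a-y_b)^2$. We now establish their two essential properties.

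\subsubsection*{The integrated vertices are unchanged}

By translation invariance, setting $\Phi_r=1$ in $f^{[p]}$ turns the derivative in $t_r$ into $-\sum_a e_j\cdot\partial/\partial y_a$, where $j=\lceil r/2\rceil$. The factors $\Phi_r$ on the right of eq.~(\ref{B}) do not depend on $y$. All terms with $U\neq\emptyset$ are therefore total derivatives.

For the remaining term, put $\Phi_r=\zeta_r\cdot\Pi$ with auxiliary four-vectors $\zeta_r$, and let $\tau_j=t_{2j-1}\zeta_{2j-1}+t_{2j}\zeta_{2j}$. Every entry $w$ of $\Pi$, whether an $x_i$ or an $\ve_i$, is displaced to $w+\sum_j(\tau_j\cdot w)e_j$. Scalar products change as
\be\label{gram}
w\cdot w'\;\to\;w\cdot w'+\sum_{j=1}^p(\tau_j\cdot w)(\tau_j\cdot w')\,.
\ee

Introduce Schwinger parameters for the propagators and perform the Gaussian integrals over $y$. A vertex of $\tr f$ becomes an entire function $\mathcal V(G)$ of the matrix $G$ of scalar products. The $t$-derivatives select the term of first order in each of the $p$ summands in eq.~(\ref{gram}). Replacing $\zeta_{2j-1}^\mu\zeta_{2j}^\nu$ by $\eta^{\mu\nu}$ turns the $j$-th summand into $2\,w\cdot w'$. The result is
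\be
2^p\,\frac{d^p}{d\lambda^p}\,\mathcal V(\lambda G)\Big|_{\lambda=1}\,.
\ee
Rescaling the Schwinger parameters shows that the integral of $\mathcal V(\lambda G)$ is $\lambda^\omega$ times that of $\mathcal V(G)$. The $\lambda$-derivatives thus cancel the denominator of eq.~(\ref{hat}), and
\be\label{sameintegral}
\int\prod_a d^Dy_a\;\tr\hat f=\int\prod_a d^Dy_a\;\tr f
\ee
vertex by vertex. The scaling $G\to\lambda G$ preserves on-shell conditions, so the argument applies equally to on-shell and off-shell legs.

\subsubsection*{The vertices vanish with the external invariants}

The multilinear function $B$ vanishes whenever one of its arguments is the identity, because the terms $U$ and $U\cup\{r\}$ then cancel in pairs. In eq.~(\ref{hat}) we may therefore replace each argument $\Pi_{\mu_r}$ by $\Pi_{\mu_r}-c_{\mu_r}$, for any vector $c$.

To compute $W_m(x_1,\ldots,x_m;\ve_1,\ldots,\ve_m)$, choose $c=x_1$. The entries of the $2p$ arguments are then the vectors $x_i-x_1$ and $\ve_i$, and they are contracted in pairs. Every term of $W_m$ thus contains $p$ scalar products of these vectors. At most $m$ of the products contain a polarization, and the others are linear combinations of the $X_{ij}$. Hence
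\be\label{vanish}
W_m=\cO\big(X^{\,p-m}\big)\,,
\ee
meaning that every term contains at least $p-m$ factors $X_{ij}$ formed from the $m$ regions around the vertex. In particular $W_1=0$, while $W_2$ and $W_3$ vanish on shell.

As an illustration of the mechanism, consider the scalar bubble with $d_i=(y-x_i)^2$ and a single transverse vector $e$. Differentiating twice with respect to a displacement of $x_2$ along $e$ gives
\be
\int\frac{d^Dy}{d_1d_2}=\frac{X_{12}}{D-4}\int d^Dy\left[\frac{8(y\cdot e)^2}{d_1d_2^3}-\frac{2}{d_1d_2^2}\right].
\ee
The two terms are $-(D-2)/(D-4)$ and $2(D-3)/(D-4)$ times the bubble, and they add up correctly. The new integrand vanishes on an external leg.

The vertices $W_m$ depend polynomially on the components $y_a\cdot e_j$. One may average them over the frame $e_0,\ldots,e_p$ by tensor reduction, which leaves polynomials in the transverse products $\mu_{ab}$ with coefficients rational in $D$. None of our arguments is affected by this.

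\subsection{The integrand, gauge invariance and factorization}\label{sec:gauge}

Let $\theta_1,\ldots,\theta_L$ be commuting parameters with $\theta_a^2=0$, and consider the action
\be\label{action}
\mathsf S(\Pi)=-\frac14\tr[\Pi_\mu,\Pi_\nu][\Pi^\mu,\Pi^\nu]+\sum_{\emptyset\neq C\subset\{1,\ldots,L\}}\Big(\prod_{a\in C}\theta_a\Big)\tr\hat f^{(|C|)}(\Pi;y_C)\,.
\ee
Sum all planar trees built from its vertices with propagators $-\eta^{\mu\nu}/X_{ij}$, allowing the insertions $W_2$ on internal lines only. We define $I_n^{(L)}$ as the coefficient of $\theta_1\cdots\theta_L$ in this sum. Property 1 is immediate, and property 2 follows from eq.~(\ref{sameintegral}) and the background-field theorem.

To prove gauge invariance we generate the trees by Berends-Giele recursion~\cite{BG}. Let $E_{ij}^\mu=\partial\mathsf S/\partial(\Pi_\mu)_{ji}$. Conjugation invariance implies the Noether identity
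\be\label{noether}
[\Pi_\mu,E^\mu]=0\,.
\ee
Take $A$ to be a strictly upper triangular $n\times n$ matrix, with $A_{i,i+1}=\ve_i$ for on-shell legs $1,\ldots,n-1$, and with $A_{1n}=0$. Write $K_{ij}=x_j-x_i$ and split off the Yang-Mills kinetic term,
\be
E_{ij}=X_{ij}A_{ij}-K_{ij}\,(K_{ij}\cdot A_{ij})+\tilde E_{ij}\,.
\ee
The other entries of $A$ are fixed by $A_{ij}=-\tilde E_{ij}/X_{ij}$, which can be solved recursively because the $\theta_a$ are nilpotent. The sum of trees is $\ve_n\cdot E_{1n}$.

By eq.~(\ref{vanish}) we have $E_{ii}=0$ and $E_{i,i+1}=0$. This is the step that fails for the Feynman integrand. The $(i,j)$ entry of eq.~(\ref{noether}) then reads
\be
K_{ij}\cdot E_{ij}=\sum_{i<l<j}\big(A_{il}\cdot E_{lj}-E_{il}\cdot A_{lj}\big)\,.
\ee
Suppose that $E$ vanishes on all shorter intervals. Then $K_{ij}\cdot E_{ij}=0$, and since the kinetic term is transverse, $K_{ij}\cdot\tilde E_{ij}=0$. For $(i,j)\neq(1,n)$ this gives $K_{ij}\cdot A_{ij}=0$ and so $E_{ij}=0$, which continues the induction. At the last step we obtain
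\be\label{conserved}
k_n\cdot E_{1n}=0\,.
\ee
This holds even if leg $n$ is off shell. By cyclicity it proves property 3.

Near $X_{ij}=0$, a chain of one or more insertions $W_2$ on the corresponding line is $\cO(X_{ij}^{p-4})$ and has no pole. The pole is therefore simple, and its residue is the contraction of two amputated functions. Both are conserved by eq.~(\ref{conserved}), so the contraction reduces to a sum over physical polarizations. Together with $W_3=0$ on shell, this proves property 4.

\subsection{The soft limit}\label{sec:soft}

We can now apply Low's argument, in the form given in~\cite{BDDN}, at fixed $y_a$. The soft leg lies between regions $x_{n+1}$ and $x_1$, so $k_s=x_1-x_{n+1}$. Let $\cM(x;\ve_n,\ve_1)$ be the $n$-point sum of trees with regions $x,x_2,\ldots,x_n$, in which legs $n$ and $1$ are amputated and may be off shell. It is regular at the limiting kinematics, and on shell it generates the integrands $I_n^{(L)}$.

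For $n\geq4$ the only propagators that become singular are those in the channels $(s,1)$ and $(n,s)$, and no planar tree contains both. Thus, keeping the $\theta_a$ implicit,
\be\label{split}
I_{n+1}=\cM(x_{n+1};\ve_n,J_{s1})+\cM(x_1;J_{ns},\ve_1)+\ve_s\cdot\cR\,,
\ee
where $\cR^\mu$ is regular as $\delta\to0$. The two-particle current, with $K=k_s+k_1$, obeys
\be
K^2J_{s1}=2(u_1+F)\,\ve_1-(\ve_s\cdot\ve_1)\,K-W_3(\ve_s,\ve_1,\,\cdot\,)-W_2(J_{s1},\,\cdot\,)\,.
\ee
The only non-zero invariant of the three regions involved is $K^2=2v_1=\cO(\delta)$. The tree part of $J_{s1}$ is $\cO(\delta^{-1})$. By eq.~(\ref{vanish}), both loop terms then contribute $\cO(\delta^{p-4})$ to $J_{s1}$, which is $\cO(\delta)$ because $p\geq5$. The term along $K$ drops out of eq.~(\ref{split}) by eq.~(\ref{conserved}). We may therefore use
\be\label{currents}
J_{s1}\simeq\frac{(u_1+F)\,\ve_1}{v_1}\,,\qquad J_{ns}\simeq-\frac{(u_n+F)\,\ve_n}{v_n}\,,
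\ee
up to an error $\cO(\delta)$.

Next replace $\ve_s$ by $k_s$. The currents become $\ve_1$ and $-\ve_n$, up to $\cO(\delta^2)$, and the left-hand side of eq.~(\ref{split}) vanishes. Hence
\be
k_s\cdot\cR=\cM(x_1;\ve_n,\ve_1)-\cM(x_{n+1};\ve_n,\ve_1)+\cO(\delta^2)\,.
\ee
A given limiting configuration can be approached with any generic null direction $q$, since the conditions $k_1^2=k_n^2=0$ can be solved for $x_1(\delta)$. Such vectors span four-dimensional space, so $\cR_\mu=\partial\cM/\partial x^\mu+\cO(\delta)$.

It remains to collect terms. Define the point $x_*$ by
\be
S^{(0)}x_*=\frac{u_1}{v_1}\,x_{n+1}-\frac{u_n}{v_n}\,x_1+\ve_s\,.
\ee
It lies within $\cO(\delta)$ of $x_1$, and one checks that $x_2-x_*=\Lambda_1k_1$ and $x_*-x_n=\Lambda_nk_n$. When we expand about $x_*$ the first derivatives cancel, leaving
\be
\frac{u_1}{v_1}\,\cM(x_{n+1})-\frac{u_n}{v_n}\,\cM(x_1)+\ve_s\cdot\frac{\partial\cM}{\partial x}=S^{(0)}\cM(x_*)+\cO(\delta)\,.
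\ee
The terms containing $F$ in eq.~(\ref{currents}) are $\cO(\delta^0)$ and can be evaluated at $x_*$. They change $\ve_1$ and $\ve_n$ into $\Lambda_1\ve_1$ and $\Lambda_n\ve_n$, again up to $\cO(\delta)$. Altogether
\be
I_{n+1}=S^{(0)}\,\cM(x_*;\Lambda_n\ve_n,\Lambda_1\ve_1)+\cO(\delta)\,.
\ee
The arguments on the right are on shell. Taking the coefficient of $\theta_1\cdots\theta_L$ gives eq.~(\ref{main}), which completes the proof.

\section{An obstruction from unitarity cuts}\label{sec:nogo}

One may ask whether the soft theorem can also hold for an integrand of the usual kind. Consider one-loop pure Yang-Mills integrands
\be\label{simple}
I_m=\frac{N_m(y)}{d_1d_2\cdots d_m}\,,\qquad d_i=(y-x_i)^2\,,
\ee
with $N_m$ polynomial in $y$ and rational in the external data. We show the following.

\medskip
\noindent\emph{If $I_{n+1}$ equals the product of tree amplitudes on the four-dimensional triple cut $d_{n+1}=d_1=d_2=0$, then the leading soft theorem $I_{n+1}=S^{(0)}I_n+\cO(\delta^0)$ fails for helicities $(s^+,1^-,2,\ldots,n)$, whenever $A_n^{\rm tree}(1^+,2,\ldots,n)\neq0$.}
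\medskip

The simplest example is $(s^+,1^-,2^+,3^-,4^-)$.

Keep $x_1$ and $x_2$ fixed, take $x_{n+1}=x_1-\delta q$, and adjust the other regions to stay on shell. Since $d_{n+1}\to d_1$, the soft theorem at generic $y$ would imply
\be\label{wouldbe}
\delta\,N_{n+1}\;\to\;\big(\delta S^{(0)}\big)\,d_1\,N_n\,.
\ee
The degree of the numerator does not depend on $\delta$, so this limit holds coefficient by coefficient, and therefore at every $y$. Choose $y=x_1+\ell$ with $\ell\propto\lambda_q\tilde\lambda_1$. Then $\ell^2=\ell\cdot q=\ell\cdot k_1=0$, and $y$ lies on the triple cut for all $\delta$. By eq.~(\ref{wouldbe}), $\delta N_{n+1}$ must tend to zero there.

On the other hand, $N_{n+1}$ at this point is the cut $\mathcal C$ multiplied by $d_3\cdots d_n$, which has a non-zero limit. The cut is a product of three trees. Two are three-point amplitudes, containing legs $s$ and $1$. The third has a pole in $(k_s+k_1)^2$. Its residue is a further three-point amplitude times $A_n^{\rm tree}$, summed over the polarization $\ve$ of an intermediate gluon whose momentum tends to $k_1$.

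As in eq.~(\ref{currents}), each three-point amplitude acts on the polarization of the gluon in the loop as the sum of a scalar term and the field strength of the attached gluon. Up to signs and normalization, the three operators are, at $\delta=0$,
\be
\ve_s\cdot\ell\,,\qquad \ve_1\cdot\ell+(k_1\ve_1-\ve_1k_1)\,,\qquad \ve\cdot\ell-(k_1\ve-\ve k_1)\,.
\ee
The state sum is the trace of their product on the two-dimensional space $\ell^\perp/\ell$. Both field strengths annihilate $k_1$ and have images orthogonal to $k_1$. All three operators are therefore triangular with respect to the line spanned by $k_1$, and the trace is $2(\ve_s\cdot\ell)(\ve_1\cdot\ell)(\ve\cdot\ell)$. Summing over $\ve$ gives
\be\label{cut}
\mathcal C\;\propto\;\frac{2\,(\ve_s\cdot\ell)(\ve_1\cdot\ell)}{k_s\cdot k_1}\;A_n^{\rm tree}\Big|_{\ve_1\to\ell}+\cO(\delta^0)\,.
\ee

For our choice of $\ell$, the products $\ve_s^+\cdot\ell\propto[q1]$ and $\ve_1^-\cdot\ell\propto\langle1q\rangle$ are non-zero, and $\ell$ is a positive-helicity polarization for leg $1$. Thus $\mathcal C$ grows as $1/\delta$, in contradiction with eq.~(\ref{wouldbe}).

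The offending term is the remnant of an external bubble. With adjoint matter, the factor $2$ in eq.~(\ref{cut}) becomes the number of bosonic states minus the number of fermionic ones. The obstruction is then absent in supersymmetric theories, consistent with the one-loop results of~\cite{BHHW}.

\section{Soft theorems for gravity and non-planar integrands}\label{sec:gravity}

We now turn to Einstein gravity and to pure Yang-Mills theory with full color dependence. Let $\sigma=2$ and $\sigma=1$ denote the respective spins. We write graviton polarizations as $\ve_i\ve_i$ with $\ve_i^2=0$, take all indices to be $D$-dimensional, and include the momentum-conserving delta function in the integrand $\cI_n$. The relations we want are
\begin{align}
\cI_{n+1}&=\sum_{i=1}^n t_i^a\,\frac{u_i+\cJ_i}{v_i}\;\cI_n+\cO(\delta)&&(\sigma=1)\,,\label{softYM}\\
\cI_{n+1}&=\sum_{i=1}^n\frac{u_i^2+u_i\cJ_i+\tfrac12\cJ_i^2}{v_i}\;\cI_n+\cO(\delta^2)&&(\sigma=2)\,,\label{softGR}
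\end{align}
where $t_i^a$ is the color generator acting on leg $i$.

For gravity, loop momenta are not suitable variables. The gauge variation of the right-hand side of eq.~(\ref{softGR}) is $\sum_i(2u_i+\cJ_i)\,\cI_n$. It vanishes only if $\cI_n$ is invariant under Lorentz transformations of the external data alone, which excludes a propagator such as $(\ell+k_1)^2$ at fixed $\ell$. We therefore use proper times, which are Lorentz scalars.

\subsection{The integrand in proper-time space}

The background-field theorem quoted in section~\ref{sec:planar} also applies to gravity~\cite{DeWitt,GNW}. In background Feynman gauge and background de Donder gauge, the kinetic operators $\Delta$ of the quantum fields and ghosts are covariant Laplacians plus curvature terms. Write each background propagator as $\int_0^\infty dT\,e^{-T\Delta}$, and each one-loop determinant in terms of $\int dT\,T^{-1}\operatorname{Tr}e^{-T\Delta}$. The $L$-loop effective action becomes
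\be
\Gamma^{(L)}=\sum_{\mathcal G}\int\prod_{e\in\mathcal G}dT_e\;\gamma_{\mathcal G}(T)\,,
\ee
where $\mathcal G$ runs over the 1PI vacuum graphs with $L$ loops. Since the heat kernel is covariant, each functional $\gamma_{\mathcal G}(T)$ is gauge invariant at fixed $T_e>0$.

The vertices of $\gamma_{\mathcal G}(T)$ are entire functions of the momenta. Indeed, expanding the heat kernels in the background field inserts plane waves at points along the edges. The loop integrals are then Gaussian, with a non-degenerate quadratic form, and the insertion points range over compact simplices.

We may therefore expand $\gamma_{\mathcal G}=\sum_{j\geq0}\gamma_{\mathcal G,j}$, where $\gamma_{\mathcal G,j}$ has weight $2j$. The weight counts derivatives for gravity, and derivatives plus gauge fields for Yang-Mills theory. Each term is separately gauge invariant. By dimensional analysis, $\sum_j\lambda^j\gamma_{\mathcal G,j}$ integrates to $\lambda^\omega$ times the integral of $\gamma_{\mathcal G}$. Here $\omega$ is given by eq.~(\ref{omega}) for Yang-Mills theory, and $\omega=1+\frac12L(D-2)$ for gravity. Differentiating $p$ times in $\lambda$, we see that
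\be\label{hatgamma}
\hat\gamma_{\mathcal G}=\sum_{j\geq p}\frac{j(j-1)\cdots(j-p+1)}{\omega(\omega-1)\cdots(\omega-p+1)}\;\gamma_{\mathcal G,j}
\ee
has the same integral as $\gamma_{\mathcal G}$. It is gauge invariant, and its vertices are entire.

An $m$-point vertex of weight $2j$ contains at least $j-m$ Mandelstam invariants. For gravity it has $2j$ momenta, of which at most $2m$ are contracted with polarization indices. For Yang-Mills theory it has $2j-m$ momenta, of which at most $m$ are so contracted. The vertices of $\hat\gamma_{\mathcal G}$ thus obey eq.~(\ref{vanish}), with $X$ now standing for the invariants $k_i\cdot k_j$. We choose $p\geq4+\sigma$.

Given a list of vacuum graphs $\mathcal G_1,\ldots,\mathcal G_r$ with proper times, add $\sum_b\theta_b\,\hat\gamma_{\mathcal G_b}$ to the classical action. We define $\cI_n$ as the coefficient of $\theta_1\cdots\theta_r$ in the resulting tree amplitude, again without insertions on external legs. The $L$-loop amplitude is obtained by integrating over the proper times and summing, with weight $1/r!$, over lists with $L$ loops in total.

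\subsection{The soft limit}

We claim that \emph{for $n\geq4$, for every list of graphs and for all positive proper times, $\cI_n$ is gauge invariant and satisfies eq.~(\ref{softYM}) or eq.~(\ref{softGR}).}

The induction of section~\ref{sec:gauge} carries over, with subsets of legs in place of intervals. The field equation holds for the vacuum and for single legs, by eq.~(\ref{vanish}). If it holds for all proper subsets of a given set of legs, the Noether identity shows that the source for that set is conserved. The Feynman or de Donder propagator acting on a conserved source solves the linearized equation, so the field equation holds for the set itself. Hence an amputated function with one off-shell leg is conserved, and $\cI_n$ is gauge invariant.

The estimate of section~\ref{sec:soft} also carries over. Loop corrections to the two-particle currents $J_{si}$ are $\cO(\delta^{p-4})$, which is $\cO(\delta^\sigma)$ by our choice of $p$. To the required order, the singular diagrams therefore contain only the classical cubic vertex, while all other diagrams are regular. These facts and gauge invariance determine the soft expansion, by the argument of~\cite{BDDN,LS}. We give this last step in appendix~\ref{app:low}, which completes the proof.

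\section{Conclusions}

We have shown that loop integrands obeying the uncorrected soft theorems exist at every loop order in pure Yang-Mills theory, in planar SYM with any amount of supersymmetry, and in Einstein gravity. This extends the all-loop result of~\cite{BHHW} beyond $\NN=4$ and beyond the planar limit, and it holds for the full dimensionally regulated amplitude. In the planar case the integrand is rational in ordinary dual coordinates, and is gauge invariant without any extension of the kinematics.

The mechanism is the same in each case. At fixed loop variables the integrand is a tree amplitude of a gauge-invariant action. The vertices that could spoil the soft theorem are scaleless on shell, and they can be removed covariantly because the loop terms in the action have non-integer scaling dimension.

Section~\ref{sec:nogo} shows that simple poles, pointwise cuts and the soft theorem cannot all hold in pure Yang-Mills theory. Our construction keeps the last and gives up the other two. We do not know whether simple poles alone can be retained. For SYM with $\NN=1,2$ the one-loop obstruction vanishes, and it remains open whether a four-dimensional integrand can have all three properties at every loop order.

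\appendix
\section{The soft expansion at fixed proper times}\label{app:low}

Here we derive eqs.~(\ref{softYM}) and (\ref{softGR}) from the facts established in section~\ref{sec:gravity}. The soft expansion is taken at fixed on-shell hard momenta, and includes the expansion of the delta function. For $\sigma=1$ a generator $t_i^a$ is understood in each term of the sums below.

Let $\cI_n^{(i)}(k_i,\ve_i)$ be the delta function times the amputated $n$-point function in which leg $i$ is off shell. It is homogeneous of degree $\sigma$ in $\ve_i$ and equals $\cI_n$ on shell. The classical current $J_{si}$ is $v_i^{-1}$ times $\sigma$ copies of the vector $(u_i+F)\ve_i$, up to terms along $k_s+k_i$ and terms with no pole. For $\sigma=2$ this is the standard fact that the on-shell cubic vertex of gravity is the square of that of Yang-Mills theory (see~\cite{BDDN}). The terms along $k_s+k_i$ drop out by conservation, so
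\be\label{appsplit}
\cI_{n+1}=\sum_i\frac{u_i^\sigma}{v_i}\;\cI_n^{(i)}\Big(k_i+k_s,\;\ve_i+\frac{F\ve_i}{u_i}\Big)+\cR+\cO(\delta^\sigma)\,,
\ee
where $\cR$ is regular in $k_s$ and polynomial in $\ve_s$.

Let $\mathcal S$ denote the explicit sum on the right-hand side of eq.~(\ref{softYM}) or (\ref{softGR}). Its $i$-th term is $(u_i^\sigma/v_i)\exp(\cJ_i/u_i)\,\cI_n$, truncated at order $\cJ_i^\sigma$. Since $F^2=0$ and $\cJ_iu_i=0$, the exponential acts as the Lorentz transformation $1+F/u_i$. Therefore
\be\label{appS}
\mathcal S=\sum_i\frac{u_i^\sigma}{v_i}\;\cI_n^{(i)}\Big(k_i+k_s-\frac{v_i}{u_i}\,\ve_s,\;\ve_i+\frac{F\ve_i}{u_i}\Big)+\cO(\delta^\sigma)\,.
\ee

Now Taylor expand eqs.~(\ref{appsplit}) and (\ref{appS}). To the order we need, at most $\sigma$ powers of $1/u_i$ appear, and these are cancelled by the prefactor. Every term in the difference of the two sums contains a factor $v_i$, which cancels the pole. It follows that
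\be
\cI_{n+1}-\mathcal S=\sum_{m=0}^{\sigma-1}Q_m+\cO(\delta^\sigma)\,,
\ee
where $Q_m$ is a polynomial of degree $m$ in $k_s$ and degree $\sigma$ in $\ve_s$.

The operator $k_s\cdot\partial/\partial\ve_s$ annihilates $\cI_{n+1}$ by gauge invariance. It sends $u_i$ to $v_i$ and annihilates $F$. Acting on $\mathcal S$ it therefore gives $\sum_it_i^a\,\cI_n$ for $\sigma=1$, and $\sum_i(2u_i+\cJ_i)\,\cI_n$ for $\sigma=2$. The first vanishes by color conservation, and the second by momentum conservation and Lorentz invariance. Thus this operator annihilates each $Q_m$.

Finally, the group $GL(2)$ that mixes $k_s$ and $\ve_s$ preserves the conditions $k_s^2=k_s\cdot\ve_s=\ve_s^2=0$. Polynomials of fixed total degree, restricted to this locus, form a finite-dimensional representation in which $k_s\cdot\partial/\partial\ve_s$ is the raising operator. A non-zero vector annihilated by it is of highest weight, so its degree in $k_s$ is at least its degree in $\ve_s$. Since $m<\sigma$, every $Q_m$ vanishes. This proves eqs.~(\ref{softYM}) and (\ref{softGR}).

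\end{document}
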